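\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\def\la{\langle}
\def\ra{\rangle}
\def\nn{\nonumber}
\def\cA{\mathcal{A}}
\def\cL{\mathcal{L}}
\def\cE{\mathcal{E}}
\def\cK{\mathcal{K}}
\def\Re{\mathop{\rm Re}}

\begin{document}
\title{Green-Kubo formula and thermodynamic limit for finite frequency thermal conductance of open systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The response of the heat current in a classical Hamiltonian system to oscillating temperatures of Langevin baths is shown to obey an exact Green-Kubo formula, which contains only mechanical energy currents and an explicit single-pole factor. At the contact with a bath it is an auto-correlation function. The formula is the first term of a series for the full response. This series converges whenever the temperature excursions are smaller than the reference temperature, with bounds that do not depend on the system size. For chains with a pure power law potential, such as the quartic Fermi-Pasta-Ulam chain, we prove that the response has a thermodynamic limit at every frequency $\omega\neq0$, although the dynamics is deterministic away from the ends. An oscillating heat current penetrates such a chain to a depth of at most $\omega^{-2}$, up to logarithms. The Green-Kubo conductivity is finite for $\omega\neq0$ and does not depend on the order of the long time and large size limits.
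\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The thermal conductivity of a low dimensional system can depend on its size and even diverge with it~\cite{LLP,dhar08}, so it is natural to study the conductance of a finite system between heat baths. For steady driving, Kundu, Dhar and Narayan~\cite{KDN} showed that this conductance is the time integral of the equilibrium auto-correlation function of the heat current, with the baths included in the dynamics.

Dhar, Narayan, Kundu and Saito~\cite{DNKS} extended the calculation to oscillating bath temperatures. Their formula correlates the current on a bond with the kinetic energies of the particles that touch the baths. They could not turn it into a current auto-correlation function at non-zero frequency, and they left open its relation to the conductivity obtained by Luttinger's method~\cite{luttinger,shastry}. Narayan~\cite{narayan} treated general reservoirs and concluded that at non-zero frequency the formula requires boundary currents and cannot be put in the standard Green-Kubo form. Exact results at finite amplitude exist for harmonic chains~\cite{DNKS,akasaki,chen}, and linear temperature response has also been studied away from equilibrium~\cite{chetrite,falasco}.

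Two further questions concern long chains. Rigorous derivations of linear response usually rely on the relaxation rate of the system~\cite{HM}, which vanishes as the chain grows, so they give no range of validity that is uniform in its length $N$. Also, Ref.~\cite{DNKS} anticipates that a long chain responds like a semi-infinite one, and that the long time and large size limits cause less trouble at non-zero frequency. Simulations support this~\cite{DNKS,LLP03}, but we know of no proof for an anharmonic chain without noise in its interior.

Here we address these three problems. For arbitrary potentials we express the finite frequency response through correlations of mechanical currents alone [Eq.~(\ref{GK})]. The only trace of the bath, apart from its role in the dynamics, is a factor $(1+i\omega m/2\gamma)^{-1}$, where $\gamma$ is the friction and $m$ the mass of the particle on which it acts.

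We then go beyond linear order. The expansion of the response in the temperature signal converges for $|\Delta T(t)|<T$, and its terms are bounded independently of $N$ and of the potential [Eq.~(\ref{fn})]. This gives error bounds for linear response that hold for chains of any length.

Finally, we take the thermodynamic limit for chains with free ends and potential $U(r)=r^k/k$, $k=4,6,\ldots$. At each real frequency $\omega\neq0$ the response converges to that of the semi-infinite chain, with a stretched exponentially small error [Eq.~(\ref{limit})]. It decays in the same way with the distance from the bath [Eq.~(\ref{skin})], and the two limits in the Green-Kubo formula commute [Eq.~(\ref{commute})]. No assumption about ergodicity or the decay of correlations is needed for these results.

\section{Oscillator chains with Langevin baths}
\label{sec:GK}

We use the model of Ref.~\cite{DNKS}, with $k_B=1$. The Hamiltonian is $H=\sum_{l=1}^N m_lv_l^2/2+\Phi$, where
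\begin{equation}
\Phi=\sum_l U(x_l-x_{l+1})+\sum_l V(x_l).
\end{equation}
The ends may be fixed or free. For free ends with $V=0$, the coordinates are the stretches $r_l=x_l-x_{l+1}$. The force on particle $l$ is $F_l=-\partial\Phi/\partial x_l$, and the current on bond $l$ is
\begin{equation}
j_l=\tfrac12(v_l+v_{l+1})\,U'(x_l-x_{l+1}).
\end{equation}
We assume that $\Phi$ is smooth and tends to infinity with the coordinates, that $P_0=e^{-H/T}/Z$ is normalizable, and that $F_l$ and $j_l$ have finite variance. Averages over $P_0$ are written $\la\cdots\ra$, and $\|f\|^2=\la|f|^2\ra$.

The particles $b=1,N$ are coupled to baths:
\begin{equation}
m_l\dot v_l=F_l+\sum_b\delta_{l,b}\,[\eta_b(t)-\gamma_bv_b].
\label{langevin}
\end{equation}
The $\eta_b$ are independent white noises of strength $2\gamma_bT_b(t)$, with
\[
T_b(t)=T+\Delta T_b(t)=T[1+\epsilon_b(t)].
\]
Let $\nu_b=\gamma_b/m_b$, and define
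\begin{equation}
D_b=\sqrt{\frac{T}{m_b}}\,\frac{\partial}{\partial v_b},\qquad
D_b^\dagger=-D_b+\sqrt{\frac{m_b}{T}}\,v_b .
\end{equation}
These operators are adjoint with respect to $P_0$, and $[D_b,D_b^\dagger]=1$. If the phase space distribution is written as $P_0f$, the Fokker-Planck equation becomes
\begin{eqnarray}
\partial_tf&=&\cL f+\sum_b\nu_b\epsilon_b(t)\,D_b^{\dagger2}f,\nn\\
\cL&=&-\cA-\sum_b\nu_bD_b^\dagger D_b .
\label{FP}
\end{eqnarray}
Here $\cA$ is the time derivative along the Hamiltonian flow, which is antisymmetric with respect to $P_0$. Equilibrium correlations are $\la a(t)a'(0)\ra=\la a\,e^{t\cL}a'\ra$, and we set
\begin{equation}
K(a,a';z)=\frac1{T^2}\int_0^\infty e^{-zt}\la a(t)a'(0)\ra\,dt
\label{Kdef}
\end{equation}
for $\Re z>0$. Real frequencies are reached as $z\to i\omega$.

To first order in the $\epsilon_b$, a system that starts in equilibrium has $f=1+f_1$, with
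\begin{equation}
f_1(t)=\sum_b\nu_b\int_0^t\epsilon_b(t')\,e^{(t-t')\cL}\phi_b\,dt'
\label{f1}
\end{equation}
and $\phi_b=D_b^{\dagger2}1=m_bv_b^2/T-1$. This is the result of Ref.~\cite{DNKS}. If $G_b(a;z)$ is the ratio of the Laplace transforms of the change in $\la a\ra$ and of $\Delta T_b$, it reads $G_b=\nu_bT\,K(a,\phi_b;z)$.

To eliminate $\phi_b$, consider the power that particle $b$ delivers to the rest of the system,
\begin{equation}
w_b=-v_bF_b .
\end{equation}
It contains neither noise nor friction. For free ends and $V=0$, $w_1=v_1U'(r_1)$ is the usual unsymmetrized current on the first bond. Since $\cA\phi_b=-2w_b/T$ and $D_b^\dagger D_b\phi_b=2\phi_b$, we have
\begin{equation}
\cL\phi_b=-2\nu_b\phi_b+2w_b/T .
\end{equation}
Applying $(z-\cL)^{-1}$ to this equation gives
\begin{equation}
(z-\cL)^{-1}\phi_b=\frac{\phi_b+(2/T)(z-\cL)^{-1}w_b}{z+2\nu_b}.
\end{equation}
Any current $a$ is odd in the velocities, so $\la a\phi_b\ra=0$. Therefore
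\begin{equation}
G_b(a;z)=\frac{K(a,w_b;z)}{1+z/2\nu_b}.
\label{GK}
\end{equation}
This is the finite frequency Green-Kubo formula. For the current entering the chain at a contact, it is an auto-correlation function:
\begin{equation}
G_b(w_b;i\omega)=\frac{\int_0^\infty e^{-i\omega t}\la w_b(t)w_b(0)\ra\,dt}{T^2\,(1+i\omega m_b/2\gamma_b)} .
\label{auto}
\end{equation}
The response on bond $l$ to the drive $T\pm\Delta T/2$ used in Ref.~\cite{DNKS} is $[G_1(j_l;i\omega)-G_N(j_l;i\omega)]/2$. We show in Sec.~\ref{sec:nonlinear} that $\la a(t)w_b(0)\ra$ is square integrable in $t$, so these expressions are always defined for almost every real $\omega$.

We add three remarks. First, the heat drawn from bath $b$ is determined by the same functions. Its mean rate $q_b$ equals $\nu_b(T_b-m_b\overline{v_b^2})$, where the bar is the average in the driven state. It also equals $\overline{w_b}+\frac{d}{dt}m_b\overline{v_b^2}/2$. Eliminating $\overline{v_b^2}$, we find that the response of $q_b$ to $\Delta T_{b'}$ is
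\begin{equation}
\frac{\delta_{b,b'}\,z/2}{1+z/2\nu_b}
+\frac{K(w_b,w_{b'};z)}{(1+z/2\nu_b)(1+z/2\nu_{b'})}.
\end{equation}
Thus each contact acts as a resistance $1/\nu_b$ followed by the heat capacity $1/2$ of one velocity.

Second, Eq.~(\ref{GK}) contains the zero frequency formula. Let $E$ be the energy to the left of the midpoint of bond $l$, excluding $m_1v_1^2/2$. Then $\cL E=j_l-w_1$, so for a current $a$
\begin{equation}
K(a,j_l;z)-K(a,w_1;z)=z\,K(a,E;z).
\end{equation}
If the finite system is ergodic, the right hand side vanishes as $z\to0$. One can then replace $w_1$ by any bond current, or by their average, which gives the result of Ref.~\cite{KDN}. At non-zero frequency the position of the second current matters, and it has to be at the contact.

Third, Eq.~(\ref{GK}) provides the connection with Luttinger's method. Let $J_0=w_1$, $J_N=-w_N$ and $J_l=j_l$ otherwise. Divide the energy, excluding the kinetic energies of the two end particles, into parts $e_1,\ldots,e_N$ with $\cA e_l=J_{l-1}-J_l$. Adding $\sum_l\psi_l(t)e_l$ to $H$ produces, to first order, the source
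\[
-\frac1T\sum_{l=1}^N\psi_l\,\cA e_l=\frac1T\sum_{l=0}^N(\psi_l-\psi_{l+1})J_l
\]
in Eq.~(\ref{FP}), where $\psi_0=\psi_{N+1}=0$. A fixed function $a$ of the canonical variables then has the response $T\sum_lK(a,J_l;z)(\psi_l-\psi_{l+1})$. Hence an oscillating bath temperature drives the same currents as a step in Luttinger's potential at the contact, of height $\epsilon_b/(1+z/2\nu_b)$. The bath probes one column of the matrix $K(J_l,J_m;z)$, whereas the bulk conductivity is built from the sum of its entries.

\section{Response at finite amplitude}
\label{sec:nonlinear}

The estimates in this section and the next rest on one inequality, which we need for complex friction and temperature. Consider
\begin{equation}
\partial_tf=-\cA f-\sum_b\big[\alpha_bD_b^\dagger D_b-\beta_b(t)D_b^{\dagger2}\big]f,
\label{general}
\end{equation}
where $\alpha_b$ and $\beta_b$ are complex and $\sup_t|\beta_b(t)|<\alpha_b'\equiv\Re\alpha_b$. The antisymmetry of $\cA$ gives
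\begin{equation}
\frac12\frac{d\|f\|^2}{dt}=\sum_b\Big[\Re\beta_b\la(D_bf)^*D_b^\dagger f\ra-\alpha_b'\|D_bf\|^2\Big].
\label{identity}
\end{equation}
The first term is at most $\alpha_b'\|D_bf\|^2/2+|\beta_b|^2\|D_b^\dagger f\|^2/2\alpha_b'$, and the commutation relation implies $\|D_b^\dagger f\|^2=\|D_bf\|^2+\|f\|^2$. Gronwall's inequality then yields
\begin{eqnarray}
\|f(t)\|^2&+&\sum_b\int_0^t\Big(\alpha_b'-\frac{|\beta_b|^2}{\alpha_b'}\Big)\|D_bf\|^2dt'\nn\\
&\le&\|f(0)\|^2\exp\Big[\sum_b\int_0^t\frac{|\beta_b|^2}{\alpha_b'}\,dt'\Big].\quad
\label{energy}
\end{eqnarray}
The Hamiltonian has dropped out, and with it the size of the system.

These manipulations are justified by standard arguments~\cite{lions,LBL}, which we recall. By a solution we mean a function such that $f$ and $D_bf$ are square integrable with respect to $P_0\,dt$ on finite time intervals. The estimate above makes the weak form of the equation for $e^{-Ct}f$ coercive on smooth test functions of compact support, if $C$ is large. A solution therefore exists by Lions' version of the Lax-Milgram lemma~\cite{lions}, which requires only this coercivity and continuity in the unknown. The same is true with an added source $\sum_bD_b^\dagger g_b$, where the $g_b$ are square integrable.

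To see that every solution obeys Eq.~(\ref{identity}), multiply it by a smooth cutoff function of $H/R$. The cutoff commutes with $\cA$ and its $D_b$ derivative is $O(R^{-1/2})$, so the extra terms vanish as $R\to\infty$. On the compact support of the cutoff, smooth $f$ by convolution. The commutators of the convolution with $\cA$ and $D_b^\dagger$ tend to zero by Friedrichs' lemma, so the identity for smooth functions passes to the limit. Solutions are thus unique and depend boundedly on the source. A small change in $\alpha_b$ or $\beta_b$ can be treated as a source, and the resulting Neumann series shows that $f$ depends on them holomorphically.

The mean $\la f\ra$ is conserved. For real coefficients, Eq.~(\ref{energy}) also holds for the negative part of $f$, so positivity is preserved. A probability-valued solution of a Fokker-Planck equation with integrable coefficients is the distribution of a solution of the corresponding Langevin equation~\cite{trevisan}. Hence $P_0f$ is the actual distribution of the chain.

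Now let the system start in equilibrium at $t=0$, and suppose that
\[
\bar\epsilon\equiv\sup_{b,t}|\epsilon_b(t)|<1 .
\]
Define
\begin{equation}
W(t)=\sum_b\nu_b\int_0^t\epsilon_b(t')^2\,dt' .
\end{equation}
Replace $\epsilon_b$ by $s\epsilon_b$ in Eq.~(\ref{FP}). This is Eq.~(\ref{general}) with $\alpha_b=\nu_b$ and $\beta_b=s\nu_b\epsilon_b$. The solution is holomorphic for $|s|<1/\bar\epsilon$, where its norm is at most $e^{|s|^2W/2}$. Its Taylor coefficients $f_n$ satisfy $f_0=1$ and
\begin{equation}
\partial_tf_n=\cL f_n+\sum_b\nu_b\epsilon_bD_b^{\dagger2}f_{n-1},\quad f_n(0)=0,
\end{equation}
so that each is obtained from the equilibrium dynamics. Cauchy's estimate gives
\begin{equation}
\|f_n(t)\|\le s^{-n}\,e^{s^2W(t)/2},\qquad 0<s<1/\bar\epsilon .
\label{fn}
\end{equation}
Since $s$ can be taken larger than one, the exact response of any observable of finite variance is the convergent series
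\begin{equation}
\overline{a}(t)=\la a\ra+\sum_{n\ge1}\la a\,f_n(t)\ra .
\label{series}
\end{equation}
For a current, the term $n=1$ is Eq.~(\ref{GK}). The range $|\Delta T_b|<T$ is the largest symmetric one in which the bath temperatures stay positive. If $W(\infty)$ is finite, as for any pulse, the convergence is uniform in time as well as in $N$.

We can also bound the error of linear response. Let $\delta=\max(\bar\epsilon,\sqrt{W})$ and suppose that $\delta\le1/4$. Letting $s\to1/\delta$ in Eq.~(\ref{fn}) and summing over $n\ge2$,
\begin{equation}
|\overline a(t)-\la a\ra-\la af_1(t)\ra|\le3\delta^2\|a\| .
\end{equation}

For the contact current there is a bound on the whole output signal. Because $w_b=-\sqrt{T/m_b}\,D_b^\dagger F_b$, any $g$ satisfies
\begin{equation}
|\la w_bg\ra|^2\le\frac{T\la F_b^2\ra}{\gamma_b}\,\nu_b\|D_bg\|^2 .
\label{contact}
\end{equation}
On the circle $|s|=1/2\delta$, the exponent in Eq.~(\ref{energy}) is $W/4\delta^2\le1/4$, the bracket on the left is at least $3\nu_b/4$, and $\|f\|\ge|\la f\ra|=1$. It follows that $\int_0^t\nu_b\|D_bf\|^2dt'\le W/2\delta^2$ on this circle. Cauchy's estimate, now in the time-integrated norm, bounds the $n$'th term by $(2\delta)^n\sqrt{W/2}/\delta$. Summing over $n\ge2$ and using Eq.~(\ref{contact}), we obtain
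\begin{equation}
\int_0^t\big|\overline{w_b}-\la w_bf_1\ra\big|^2dt'\le36\,\delta^2\,W\,\frac{T\la F_b^2\ra}{\gamma_b}.
\label{L2error}
\end{equation}
As $W$ is the squared norm of the input, the error relative to the input is $O(\delta)$. The interior of the system enters only through the static average $\la F_b^2\ra$.

The adjoint $\cL^\dagger$ differs from $\cL$ only in the sign of $\cA$, so $g=e^{t\cL^\dagger}a$ obeys Eq.~(\ref{energy}) with $\beta_b=0$. Equation~(\ref{contact}) then gives
\[
\int_0^\infty\la a(t)w_b(0)\ra^2dt\le T\la F_b^2\ra\|a\|^2/\gamma_b ,
\]
which is the square integrability used in Sec.~\ref{sec:GK}.

The geometry of the chain played no part in Eqs.~(\ref{GK}) and (\ref{fn}). They hold in any dimension, with $b$ running over the velocity components that are coupled to baths.

\section{Response of a purely anharmonic chain}
\label{sec:limit}

We now take unit masses, free ends, $V=0$ and
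\begin{equation}
U(r)=r^k/k,\qquad k=4,6,\ldots
\end{equation}
The case $k=4$ is the high temperature limit of the Fermi-Pasta-Ulam (FPU) potential $r^2/2+r^4/4$. In equilibrium all the $r_l$ and $v_l$ are independent. Each end of the chain may be attached to its bath or not. Below, $C$ and $c$ are positive constants that may change from line to line and depend only on $k$, $T$ and the $\gamma_b$.

A current on bond $l$ will mean a function $(gv_l+g'v_{l+1})U'(r_l)$ with $|g|,|g'|\le1$. This includes $j_l$, $w_1$ and $w_N$. Let $a$ and $a'$ be currents on bonds $l$ and $m$, and write $\Gamma(t)=\la a(t)a'(0)\ra$ and $K(z)=K(a,a';z)$.

For $d\ge2$, define the {\it segment\/} of radius $d$ to consist of those sites $l-d,\ldots,l+d+1$ that belong to the chain. The bonds leading out of it are removed, and a bath is kept if its particle is included. We evolve the segment with the same initial data and noise as the chain, and call the resulting current $a^{[d]}(t)$. Let $\Gamma^{[d]}(t)=\la a^{[d]}(t)a'(0)\ra$, with transform $K^{[d]}$. If $|m-l|\le d$, this is an equilibrium correlation of the segment, which is itself a chain of the kind just described. Otherwise it vanishes, because $U'(r_m)$ has zero mean and is independent of the other factors.

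Fix $0<\Omega\le1$ and put
\begin{equation}
\cE(d)=C\,\Omega^{-3}\exp\big[-c\,(\Omega^2d)^{1/3}\big].
\end{equation}
We will show that $K(z)$ extends continuously to the region $\Re z\ge0$, $|z|\ge\Omega$, and that in this region
\begin{equation}
|K(z)|\le C\Omega^{-3},\qquad|K(z)-K^{[d]}(z)|\le\cE(d)
\label{main}
\end{equation}
for all $N$, $l$, $m$ and $d$. The proof has three steps.

The first step shows that $\Gamma(t)$ varies slowly at long times. It combines the mechanical similarity of power law potentials~\cite{LL} with an analytic continuation in the scale parameter, as in the method of complex scaling~\cite{AC}. Let $\sigma=2k/(k-2)$ and $\lambda>0$. If $r_l(t)$ and $v_l(t)$ solve Eq.~(\ref{langevin}) with parameters $T$ and $\gamma_b$, then
\[
\lambda^{\sigma/k}r_l(\lambda t),\qquad\lambda^{\sigma/2}v_l(\lambda t)
\]
solve it with parameters $\lambda^\sigma T$ and $\lambda\gamma_b$. Equilibrium is mapped to equilibrium, and currents are multiplied by $\lambda^{\sigma+1}$. Expressing the correlation at the new parameters in terms of the original $P_0$, we get
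\begin{equation}
\lambda^{2\sigma+2}\,\Gamma(\lambda t)=\la a\,f_\lambda(t)\ra .
\label{scaling}
\end{equation}
Here $f_\lambda$ solves Eq.~(\ref{general}) with
\[
\alpha_b=\lambda\gamma_b,\quad\beta_b=\lambda\gamma_b(\lambda^\sigma-1),\quad f_\lambda(0)=\rho_\lambda a' ,
\]
and $\rho_\lambda$ is the ratio of the two Gibbs distributions. For a chain of $n$ sites,
\[
\rho_\lambda=y^{n_*}e^{(1-y)H/T},\quad y=\lambda^{-\sigma},\quad n_*=\frac n2+\frac{n-1}k .
\]

The right hand side of Eq.~(\ref{scaling}) is holomorphic in a disc $|\lambda-1|<c$, by Sec.~\ref{sec:nonlinear}. The variable $H/T$ has a gamma distribution with parameter $n_*$, so in this disc
\begin{equation}
\la|\rho_\lambda|^4\ra=\Big[\frac{|y|^4}{4\Re y-3}\Big]^{n_*}\le e^{Cn|\lambda-1|^2}.
\end{equation}
The inequality holds because the terms linear in $y-1$ cancel in the ratio. The exponent in Eq.~(\ref{energy}) is at most $Ct|\lambda-1|^2$. Using $\|\rho_\lambda a'\|^4\le\la|\rho_\lambda|^4\ra\la a'^4\ra$, we conclude that
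\[
|\la af_\lambda(t)\ra|\le C\exp[C(n+t)|\lambda-1|^2].
\]
Cauchy's estimate on the circle $|\lambda-1|=c/\sqrt{n+t}$ now gives, for all $p\ge0$ and $t>0$,
\begin{equation}
\Big|\frac{d^p\Gamma}{dt^p}\Big|\le C\,p!\,\Big(\frac{C\sqrt{n+t}}{t}\Big)^p .
\label{smooth}
\end{equation}
Physically, the energy fluctuates by a fraction of order $n^{-1/2}$, and all the frequencies of an anharmonic chain fluctuate with it. Fast oscillations of $\Gamma$ are therefore averaged out.

The second step is a propagation estimate of a familiar type~\cite{LLL,butta}, which lets us replace $n$ by a length not much larger than $t$. We claim that for $\tau\ge1$ and $0\le t\le\tau$,
\begin{equation}
|\Gamma(t)-\Gamma^{[d]}(t)|\le C\big(e^{-d}+\sqrt d\,e^{-cd^2/\tau^2}\big).
\label{local}
\end{equation}
Both correlations are bounded, so we may assume that $d/\tau$ exceeds a large constant. Define $\Lambda$ and $R\ge1$ by
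\[
\Lambda=(k-1)R^{k-2}=(d-1)^2/(e^4\tau^2).
\]
Call a realization good if $|r_i(t)|\le R$ for all $|i-l|\le d$ and $t\le\tau$, both in the chain and in the segment.

For either process, let $h(t)=\exp[U(r_i(t))/2T]$. Then $\sup_{t\le\tau}h\le h(0)+\int_0^\tau|\dot h|\,dt$, and by stationarity the mean of the right hand side is at most $C\tau$. Markov's inequality, summed over $i$, bounds the probability of a bad realization by
\[
Cd\tau\,e^{-R^k/2kT}\le Cd^2e^{-cd^2/\tau^2}.
\]
Currents have bounded fourth moments. Bad realizations therefore contribute at most $C\sqrt d\,e^{-cd^2/\tau^2}$ to the root mean square of $a(t)-a^{[d]}(t)$.

For a good realization, let $\Delta_q(t)$ be the largest difference between the stretches of the two processes on the bonds $|i-l|\le q$. For $q\le d-1$, the forces on the particles at the ends of these bonds differ by at most $2\Lambda\Delta_{q+1}$. The noise cancels in the difference of the velocities, and friction only multiplies the integrated force by a factor less than one. Hence
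\[
\Delta_q(t)\le4\Lambda\int_0^t(t-t')\,\Delta_{q+1}(t')\,dt' .
\]
Iterating from $\Delta_d\le2R$, we obtain
\[
\Delta_1(t)\le2R\,\frac{(4\Lambda\tau^2)^{d-1}}{(2d-2)!}\le2R\,e^{-2(d-1)} .
\]
The velocities at $l$ and $l+1$ differ by at most $2\Lambda\tau$ times this bound. Since $R$, $\Lambda$ and $\tau$ are bounded by powers of $d$, good realizations contribute at most $Ce^{-d}$ to the root mean square of $a(t)-a^{[d]}(t)$. The Cauchy-Schwarz inequality then gives Eq.~(\ref{local}).

The third step combines the two estimates, one time scale at a time. Let $\chi(s)$ be proportional to $\exp[-1/(1-s)-1/(2s-1)]$ for $1/2<s<1$ and zero otherwise, with $\int\chi(s)\,ds/s=1$. Its $p$'th derivative is bounded by $C^{p+1}(p!)^2$. For $\Re z>0$,
\begin{eqnarray}
T^2K(z)&=&\int_0^\infty I(\tau)\,\frac{d\tau}\tau,\nn\\
I(\tau)&=&\int_0^\infty\chi(t/\tau)\,e^{-zt}\,\Gamma(t)\,dt .
\label{windows}
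\end{eqnarray}
Each $I(\tau)$ is continuous in $z$, and $|I(\tau)|\le C\tau$ for $\Re z\ge0$.

Suppose that $u\equiv\Omega^2\tau\ge1$, and choose the radius $d=\lceil2\tau u^{1/5}\rceil$. By Eq.~(\ref{local}), replacing $\Gamma$ with $\Gamma^{[d]}$ changes $I(\tau)$ by at most $C\tau^{3/2}e^{-cu^{2/5}}$. For the segment, $n+t\le C\tau u^{1/5}$ on the support of $\chi(t/\tau)$. There Eq.~(\ref{smooth}) bounds the $p$'th derivative of $\Gamma^{[d]}$ by $C(Cp\,\Omega u^{-2/5})^p$. The $p$'th derivative of $\chi(t/\tau)$ is at most $C(Cp^2\Omega/u)^p$.

Integrate by parts $p$ times, using $|z|\ge\Omega$ and Leibniz' rule. This bounds the integral containing $\Gamma^{[d]}$ by
\[
C\tau\,\big(Cp\,u^{-2/5}+Cp^2/u\big)^p .
\]
If $p$ is the integer part of a sufficiently small multiple of $u^{2/5}$, the expression in parentheses is less than $1/e$. Thus $|I(\tau)|\le C\tau^{3/2}e^{-cu^{2/5}}$, and for $u_0=\Omega^2\tau_0\ge1$
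\begin{equation}
\int_{\tau_0}^\infty|I(\tau)|\,\frac{d\tau}\tau\le C\,\Omega^{-3}e^{-cu_0^{2/5}} .
\label{tail}
\end{equation}
The integral in Eq.~(\ref{windows}) therefore converges uniformly in $N$ and in $z$. This proves the continuity of $K$ and, with $u_0=1$, the first bound in Eq.~(\ref{main}).

The second bound follows from the first if $\Omega^2d<1$. Otherwise, take $u_0=(\Omega^2d)^{5/6}$, so that $d/\tau_0=u_0^{1/5}$. For $\tau>\tau_0$, apply Eq.~(\ref{tail}) to the chain and to the segment separately. By Eq.~(\ref{local}), the range $\tau<\tau_0$ contributes at most
\[
C\tau_0\big(e^{-d}+\sqrt d\,e^{-cu_0^{2/5}}\big)\le C\Omega^{-3}e^{-cu_0^{2/5}}
\]
to the difference. Since $u_0^{2/5}=(\Omega^2d)^{1/3}$, this completes the proof of Eq.~(\ref{main}).

We now draw the consequences, setting $z=i\omega$ and $\Omega=\min(|\omega|,1)$. Choosing $d=|l-m|-1$ makes $K^{[d]}$ vanish. After adjusting the constants,
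\begin{equation}
|K(a,a';z)|\le\cE(|l-m|).
\label{decay}
\end{equation}
With Eq.~(\ref{GK}) this gives, for every $N$,
\begin{equation}
|G_1(j_l;i\omega)|\le C\,\Omega^{-3}\exp\big[-c\,(\Omega^2l)^{1/3}\big].
\label{skin}
\end{equation}
At small $\omega$ the oscillating current is thus confined to a layer whose thickness is at most of order $\omega^{-2}\ln^3(1/|\omega|)$.

Next, all chains with at least $N$ particles have the same segment of radius $N-l-2$ around bond $l$. By Eq.~(\ref{main}), the response $G_1^{(N)}$ of the chain of length $N$ forms a Cauchy sequence, and its limit satisfies
\begin{equation}
|G_1^{(N)}(j_l;i\omega)-G_1^{(\infty)}(j_l;i\omega)|\le\cE(N-l).
\label{limit}
\end{equation}
The same holds for $w_1$. By Eq.~(\ref{local}), $\Gamma(t)$ also converges, to the correlation function of the semi-infinite chain. Dominated convergence for $\Re z>0$, and continuity up to the imaginary axis, identify $G_1^{(\infty)}$ as the response of that chain. The contribution of the far bath is at most $\cE(N-l)$, by Eq.~(\ref{decay}).

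For fixed $l$, all dependence on $N$ is therefore confined to frequencies below $CN^{-1/2}\ln^{3/2}N$. Resonances at multiples of a frequency of order $1/N$, like those found for FPU chains in Ref.~\cite{DNKS}, can survive only in this window.

Finally, let $J=\sum_lj_l$ and $\kappa_N(z)=K(J,J;z)/N$. For an isolated segment centered on bond $l$, Eq.~(\ref{main}) shows that $K(j_l,j_{l+i};z)$ has a limit $\cK_i(z)$ as the radius grows. If bond $l$ of the open chain is at a distance $d_l$ from the nearer end, Eqs.~(\ref{main}) and (\ref{decay}) give
\[
|K(j_l,j_{l+i};z)-\cK_i(z)|\le\cE(\max(d_l,|i|)).
\]
Here the first term is taken to be zero if bond $l+i$ does not exist. We sum over $l$ and $i$, using $\sum_d(d+1)\cE(d)\le C\Omega^{-7}$. With $\kappa(z)=\sum_i\cK_i(z)$, the result is
\begin{equation}
|\kappa_N(z)-\kappa(z)|\le C\,\Omega^{-7}/N
\label{kappa}
\end{equation}
throughout the region $\Re z\ge0$, $|z|\ge\Omega$.

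The convergence is uniform and each $\kappa_N$ is continuous, so the limits $N\to\infty$ and $z\to i\omega$ can be exchanged. For $\Re z>0$ the limit $N\to\infty$ can also be taken inside the time integral, because $C_N(t)=\la J(t)J(0)\ra/N$ is bounded by $C_N(0)\le C$ and converges by Eq.~(\ref{local}). Hence, for every $\omega\neq0$,
\begin{eqnarray}
&&\lim_{N\to\infty}\lim_{\eta\to0^+}\int_0^\infty e^{-(\eta+i\omega)t}\,C_N(t)\,dt\nn\\
&&\quad=\lim_{\eta\to0^+}\int_0^\infty e^{-(\eta+i\omega)t}\lim_{N\to\infty}C_N(t)\,dt ,
\label{commute}
\end{eqnarray}
and both sides equal $T^2\kappa(i\omega)$. The left hand side refers to the open chain. The right hand side is the standard Green-Kubo integral for the infinite Hamiltonian chain, which is thereby shown to be finite.

\section{Discussion}

We have written the finite frequency response of a system with Langevin baths in terms of mechanical currents, and shown that it is the first term of a series whose convergence does not depend on the system size. Both results hold for arbitrary potentials, including the FPU and $\phi^4$ chains of Ref.~\cite{DNKS}. The first uses the closed balance equation for the kinetic energy of a Langevin particle. It involves the current at the contact rather than the total current, so it is compatible with the analysis of general reservoirs in Ref.~\cite{narayan}. The bounds in the second depend on $W$, and are not uniform in time for a drive that continues forever.

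For pure power law potentials we have also proved that the thermodynamic limit exists at every non-zero frequency and commutes with the long time limit. The bounds diverge as $\omega\to0$ and say nothing about the zero frequency conductance, which is expected to be anomalous. The depth $\omega^{-2}$ matches the diffusive damping of sound that fluctuating hydrodynamics predicts for even potentials~\cite{spohn}, but we have proved only an upper bound, and the exponent $1/3$ has not been optimized.

The proof of the thermodynamic limit uses free ends, which make the equilibrium variables independent, and it needs an exact relation between temperature and time scale. There is no such relation for the harmonic chain, whose frequencies do not depend on its energy, or for potentials that mix different powers. Whether Eq.~(\ref{limit}) has an analogue for the FPU chain with a quadratic term, or for the $\phi^4$ chain, remains open.

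\end{document}
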